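\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem*{question}{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\Diff}{Diff}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\fol}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}

\begin{document}

\title[HOMOGENEITY OF A-FOLIATIONS]{HOMOGENEOUS AND NON-HOMOGENEOUS A-FOLIATIONS OF CODIMENSION TWO}
\author{Claude}
\date{Autonomous unpublished manuscript}
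\subjclass[2020]{53C12, 57R30, 57R55, 57S15}
\keywords{singular Riemannian foliation, torus action, exotic sphere, exotic torus}

\begin{abstract}
Corro has stated that every codimension two singular Riemannian foliation by tori on a closed simply-connected manifold comes from a smooth torus action. We give a short proof of this in dimensions at most five, and show that it is false in every dimension from six on. The consequence that the regular leaves are standard tori remains true in all dimensions, and we prove it directly.
\end{abstract}

\maketitle

\section{Main results}

The orbits of an isometric torus action are closed, equidistant and aspherical. Galaz-Garc\'ia and Radeschi \cite{GR} kept these properties and dropped the group: an \emph{$A$-foliation} is a singular Riemannian foliation whose leaves are closed aspherical manifolds. One would like to know when the group can be recovered, that is, when the foliation is \emph{homogeneous}. On closed simply-connected manifolds they recovered it for foliations of dimension one and of codimension one.

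The main theorem of Corro's paper \cite{Corro} asserts the same in codimension two, for manifolds of any dimension at least three. Our aim was to simplify its proof. We can do so only in low dimensions, because \emph{the statement is false in the others}.

\begin{theorem}\label{A}
Let $\fol$ be an $A$-foliation of codimension two on a closed simply-connected Riemannian manifold of dimension $n+2$, where $1\leqslant n\leqslant 3$. Then the leaves of $\fol$ are the orbits of a smooth effective $\T^n$-action.
\end{theorem}

\begin{theorem}\label{B}
For each $n\geqslant 4$ there is a closed simply-connected Riemannian manifold of dimension $n+2$ with a non-homogeneous $A$-foliation of codimension two. All of its leaves are diffeomorphic to standard tori.
\end{theorem}

The case $n=4$ of Theorem~\ref{B} uses Watanabe's disproof of the four-dimensional Smale conjecture, which we quote from the preprint \cite{Watanabe}. Nothing else depends on that result.

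The argument in \cite{Corro} attaches weights to the leaf space and realizes them by a torus action on a second manifold. It then builds a foliated homeomorphism with the help of cross-sections, and finally smooths it. Our proof of Theorem~\ref{A} uses none of these steps. We patch local torus actions around the boundary of the leaf space, which is a disk, and extend the result over the interior. The extension amounts to contracting one loop in a group of diffeomorphisms of $\T^n$, and for $n\leqslant 3$ that group is contractible.

For larger $n$ the loop is a real obstruction. The quickest example has dimension seven. Take the moment-angle manifold $Z$ of a pentagon, remove a tube $\D^2\times\T^5$ around a principal orbit, and glue it back by a loop of diffeomorphisms of $\T^5$. The foliation survives. By a theorem of Cerf the new manifold can be made to be $Z\#\Sigma$, where $\Sigma$ is the Milnor sphere. A torus action with the given leaves would force $Z\#\Sigma\cong Z$, and the signature theorem excludes this. In Remark~\ref{R:gap} we identify a step of \cite{Corro} that this example contradicts.

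One motivation for \cite{Corro} was the question, raised in \cite{GR}, whether exotic tori can be leaves on a simply-connected manifold. Farrell and Wu \cite{FW} have examples with finite fundamental group. In codimension two the negative answer given in \cite{Corro} can be proved without homogeneity, except for singular leaves of dimension four.

\begin{theorem}\label{C}
For an $A$-foliation of codimension two on a closed simply-connected manifold, every regular leaf is diffeomorphic to a standard torus. So is every singular leaf of dimension other than four.
\end{theorem}

We take from \cite{GR} the description of the leaf space, and from Mendes and Radeschi \cite{MR} the slice theorem. No result of \cite{Corro} is used. In dimension four, the diffeomorphism types of the manifolds in Theorem~\ref{A} were found earlier by Ge and Radeschi \cite{GeR}. Producing exotic spheres from families of diffeomorphisms of a disk goes back to Novikov and Gromoll (see \cite{CS}), and Farrell and Gogolev \cite{FG} applied it to torus bundles over spheres. We know of no second proof of the statement in \cite{Corro} and of no earlier counterexample; the statement is quoted without restriction in \cite{CM}. We make no claim about the classification up to foliated \emph{homeomorphism} in \cite{Corro}.

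Our construction does not control the geometry of the leaves, which suggests the following problem.

\begin{question}
Does Theorem~\ref{A} hold for all $n$ if the leaves are flat in the induced metric?
\end{question}

Section~\ref{S:prelim} collects the results we quote. We prove Theorem~\ref{A} in Section~\ref{S:positive}, Theorem~\ref{B} in Section~\ref{S:negative}, and Theorem~\ref{C} in Section~\ref{S:leaves}.

\section{Preliminaries}\label{S:prelim}

Manifolds and actions are smooth, and homology has integer coefficients unless others are shown. We write $\T^n=(\Sp^1)^n\subset\C^n$, and call a manifold \emph{standard} if it is diffeomorphic to some $\T^n$.

\subsection{Singular Riemannian foliations}

Throughout, $\fol$ is an $A$-foliation of codimension two on a closed simply-connected manifold $M$ of dimension $n+2$. We denote the projection to the leaf space by $\pi\colon M\to M^*$, and the union of the regular leaves by $M_\reg$.

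We call $\fol$ \emph{homogeneous} if its leaves are the orbits of a smooth action of a compact Lie group, not necessarily isometric for the given metric. This includes all isometric actions with these orbits, since one can pass to the closure in the isometry group. The group may be taken connected and effective. It then acts effectively on a principal orbit, which is aspherical, so it is a torus \cite{CR}. Thus $\fol$ is homogeneous exactly when it is given by an effective $\T^n$-action, which is the conclusion stated in \cite{Corro}.

\begin{thm}[{\cite[Corollary B and Theorems D, E, 3.11]{GR}}]\label{T:GR}
If $n=1$, then $\fol$ is given by a circle action. If $n\geqslant2$, the following hold.
\begin{enumerate}[(i)]
\item The regular leaves are homeomorphic to $\T^n$.
\item $M^*$ is a disk with smooth interior, bounded by at least $n$ edges that meet at right angles. The leaves over the interior, the open edges and the vertices have dimension $n$, $n-1$ and $n-2$ respectively.
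\item The infinitesimal foliation at a leaf of dimension $n-k$ is the orbit foliation of the standard $\T^k$-action on $V_k=\C^k\times\R^{2-k}$.
\end{enumerate}
\end{thm}

So for $n\geqslant 2$ the manifold $M_\reg$ is a fiber bundle over an open disk, and $M_\reg\cong\R^2\times L_0$ for a regular leaf $L_0$.

\begin{thm}[Slice theorem, {\cite[Theorem A]{MR}}]\label{T:slice}
A small tube around a closed leaf $L$ is foliated diffeomorphic to $Q\times_K B$. Here $B$ is a ball in a normal space of $L$, carrying the infinitesimal foliation, $K$ is a group of foliated linear isometries of $B$, and $Q\to L$ is a principal $K$-bundle.
\end{thm}

\subsection{Diffeomorphisms of tori}

Let $\G_n$ be the group of diffeomorphisms of $\T^n$ that fix $1$ and act trivially on $H_1$, with the $C^\infty$-topology. As usual, continuous families of diffeomorphisms can be smoothed, relative to a closed set near which they are already smooth. As a space, $\Diff(\T^n)$ is the product of $\G_n$ and the affine group. The known homotopy type of $\Diff(\T^n)$ in low dimensions can therefore be stated as follows.

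\begin{thm}[\cite{EE} for $n=2$, \cite{Hat76,Hat83} for $n=3$]\label{T:contractible}
The group $\G_n$ is contractible for $n\leqslant3$.
\end{thm}

Given a splitting $\T^n=\T^{n-k}\times S$ into subtori, let $\G_n^S\subset\G_n$ be the subgroup of maps that commute with translation by $S$. Its elements are the maps
\begin{equation}\label{E:GS}
f(y,w)=\bigl(f'(y),\,e^{i\eta(y)}w\bigr),
\end{equation}
where $f'\in\G_{n-k}$ and $\eta\colon\T^{n-k}\to\R^k$ is smooth with $\eta(1)=0$. Scaling $\eta$ to zero is a deformation retraction of $\G_n^S$ onto $\G_{n-k}\times\{\id_S\}$.

Call an action of the group $\T^n$ on the manifold $\T^n$ \emph{marked} if its orbit map $f(g)=g\cdot1$ induces the identity on $H_1$.

\begin{lem}\label{L:marked}
The formula $g\cdot y=f(gf^{-1}(y))$ gives a bijection between elements $f\in\G_n$ and marked actions. If the action commutes with translation by $S$, then $f\in\G_n^S$.
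\end{lem}

\begin{proof}
The orbit map $f$ of a marked action has degree one, so the action is transitive. Hence $f$ is a covering of degree one, that is, a diffeomorphism. This gives the bijection. If translation by $s\in S$ commutes with the action, then $f^{-1}sf$ commutes with all translations, so it is translation by $f^{-1}(s)$. Thus $f^{-1}|_S$ is a homomorphism. It is homotopic to the inclusion, and therefore equal to it. So $f^{-1}sf=s$.
\end{proof}

\subsection{Homotopy tori}

This subsection is needed only for Theorem~\ref{C} and for the case $n\geqslant6$ of Theorem~\ref{B}. A \emph{homotopy torus} is a closed manifold homotopy equivalent to a torus. We use four classical facts. The first two rest on the vanishing of the Whitehead group of $\Z^m$ \cite{BHS}.

\begin{enumerate}
\item[(T1)] If $F$ is closed of dimension $m\geqslant5$ and $F\times\R\cong\T^m\times\R$, then $F$ is standard, by the $s$-cobordism theorem. By induction, $F$ is standard whenever $F\times\T^k$ is.
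\item[(T2)] For a homotopy torus $X$ of dimension at least six, every primitive class in $H^1(X)$ is represented by a fiber bundle $X\to\Sp^1$ \cite{Farrell}.
\item[(T3)] For $m\geqslant5$, homotopy equivalences $X\to\T^m$ from closed PL manifolds are classified, up to PL homeomorphism and homotopy, by $H^3(\T^m;\Z/2)$. The classification is natural for finite coverings, and the identity corresponds to zero \cite{Wall,HS}.
\item[(T4)] Every smooth homotopy torus of dimension at least five has a standard finite cover \cite[Appendix]{FKS}.
\end{enumerate}

We combine them with the following observation.

\begin{lem}\label{L:cover}
Let $X=F\times\Sp^1$, and let $v\in H_1(X)$ be the class of the circle factor. For every $\xi\in H^1(X)$ with $\xi(v)\neq-1$, there is a smooth covering $X\to X$ inducing $u\mapsto u+\xi(u)v$ on $H_1(X)$.
\end{lem}

\begin{proof}
Represent $\xi|_F$ by a smooth map $h\colon F\to\Sp^1$, and take $(y,w)\mapsto(y,h(y)w^{1+\xi(v)})$.
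\end{proof}

\section{\texorpdfstring{$A$}{A}-foliations of codimension two}\label{S:positive}

In this section $n\geqslant2$.

\subsection{Tubular neighborhoods of leaves}

The next statement also appears in \cite[Section 4.2]{Corro}. We give a different proof.

\begin{lem}\label{L:chart}
A leaf $L$ of dimension $n-k$ is a homotopy torus. It has a neighborhood foliated diffeomorphic to $L\times B$, where $B\subset V_k$ is a ball about $0$ and the leaves are the products of $L$ with the $\T^k$-orbits.
\end{lem}

\begin{proof}
Apply Theorem~\ref{T:slice}. The tangent cone of $M^*$ at $L$ is the quotient by $K$ of $V_k/\T^k=[0,\infty)^k\times\R^{2-k}$. By Theorem~\ref{T:GR}(ii) this quotient is again a plane, half-plane or quadrant for $k=0,1,2$. So $K$ acts trivially on $V_k/\T^k$, which means $K\subset\mathrm O(2)^k$. The normal bundle of $L$ is thus $E_1\oplus\dots\oplus E_k\oplus\R^{2-k}$ for Euclidean plane bundles $E_j$, and a nearby regular leaf $L_0$ is the fiber product of their circle bundles. We must show that each $E_j$ is trivial.

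Since $L$ is aspherical, $\pi_1(L)$ is torsion-free and there is an exact sequence
\[
0\to\pi_1(\T^k)\to\pi_1(L_0)=\Z^n\to\pi_1(L)\to0 .
\]
Hence $\pi_1(L)\cong\Z^{n-k}$ and the sequence splits. Both spaces are aspherical, so $L_0\to L$ has a section, and each $E_j$ has a nowhere vanishing section. Since $\pi_1(L_0)$ is abelian, the monodromy acts trivially on $\pi_1(\T^k)$. So each $E_j$ is also orientable, and therefore trivial.
\end{proof}

\subsection{Local torus actions}

Fix an isomorphism $H_1(\T^n)\cong H_1(M_\reg)$, the \emph{marking}. A $\T^n$-action on an open union of leaves is \emph{admissible} if it maps each leaf to itself and the orbit map of each regular point induces the marking.

When $L$ is standard, Lemma~\ref{L:chart} gives a \emph{standard chart} $\T^{n-k}\times B$, with coordinates $(y,z,t)\in\T^{n-k}\times\C^k\times\R^{2-k}$. The product action of $\T^{n-k}\times\T^k$ on it is admissible after composition with an automorphism of $\T^n$. When working in a single chart we change the marking so that this automorphism is the identity. Let $S_j$ be the circle that rotates $z_j$. We parametrize the leaf $\{|z_j|=r_j\}$ at height $t$ by
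\begin{equation}\label{E:polar}
\T^{n-k}\times\T^k\ni(y,w)\longmapsto(y,rw,t),\qquad rw=(r_1w_1,\dots,r_kw_k).
\end{equation}
If all $r_j>0$, an admissible action restricts to a marked action on this leaf, and so defines $f_{r,t}\in\G_n$.

\begin{lem}\label{L:limit}
The family $f_{r,t}$ extends smoothly to $r_j\geqslant0$, and $f_{r,t}\in\G_n^{S_j}$ when $r_j=0$. The action has the same orbits and isotropy groups as the product action.
\end{lem}

\begin{proof}
Write $g\cdot(y,z,t)=(c,b_1,\dots,b_k,t)$, where $c$ and $b_j$ are smooth functions of $(g,y,z,t)$ and $|b_j|=|z_j|$. In the coordinates \eqref{E:polar} the action is
\[
g\cdot(y,w)=\Bigl(c(g,y,rw,t),\ \bigl(r_j^{-1}b_j(g,y,rw,t)\bigr)_{j}\Bigr).
\]
Since $b_j$ vanishes when $r_j=0$, the right side extends smoothly to $r_j\geqslant0$. By continuity it is still a marked action.

Suppose that $r_j=0$ and that the other radius, if there is one, is positive. The $w_j$-component is then $A(w_j)$, where $A$ is the real differential of $b_j$ in the variable $z_j$ at $z_j=0$. The map $A$ preserves norms and is the identity for $g=1$, so it is a rotation. The other components do not depend on $w_j$. Thus the action commutes with $S_j$, and $f_{r,t}\in\G_n^{S_j}$ by Lemma~\ref{L:marked}. The case of two vanishing radii follows by continuity.

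Finally, \eqref{E:polar} is equivariant for every $r$, and identifies the leaf with $\T^n/S$, where $S$ is the product of the $S_j$ with $r_j=0$. As $f_{r,t}\in\G_n^S$, the action on the leaf is transitive with isotropy group $S$.
\end{proof}

\begin{lem}\label{L:edge}
Let $n\leqslant3$. Let $a$ and $a'$ be admissible actions on a box $\T^{n-1}\times D\times(-2\varepsilon,2\varepsilon)$ in a standard chart with $k=1$, where $D\subset\C$ is a disk about $0$. Then some admissible action on the box equals $a$ for $t\leqslant-\varepsilon$ and $a'$ for $t\geqslant\varepsilon$.
\end{lem}

\begin{proof}
An admissible action on the box is a smooth path, with parameter $t$, of admissible actions on $\T^{n-1}\times D$. Paths can be reparametrized and concatenated. So it suffices to join any one such action $g\cdot(y,z)=(c(g,y,z),b(g,y,z))$ to the product action by a smooth path.

Conjugating by the dilation $z\mapsto\lambda z$ gives the admissible actions
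\[
g\cdot_\lambda(y,z)=\bigl(c(g,y,\lambda z),\,\lambda^{-1}b(g,y,\lambda z)\bigr),\qquad 0<\lambda\leqslant1 .
\]
This path extends smoothly to $\lambda=0$. On every regular leaf the limit is the action given by the element $f_0\in\G_n^{S_1}$ of Lemma~\ref{L:limit}. Now formula \eqref{E:GS}, with $z$ in place of $w$, makes $\G_n^{S_1}$ act on $\T^{n-1}\times D$ preserving each leaf. The limit action is the conjugate of the product action by $f_0$. Since $\G_n^{S_1}\simeq\G_{n-1}$ is path-connected, we finish by moving $f_0$ to the identity.
\end{proof}

\subsection{Homogeneity in dimensions at most five}

\begin{proof}[Proof of Theorem~\ref{A}]
By Theorem~\ref{T:GR} we may assume $n\in\{2,3\}$. The singular leaves are homotopy tori of dimension at most two, so they have standard charts. In particular the regular leaves are standard. Fix a trivialization $M_\reg=\R^2\times\T^n$ and use it as the marking.

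Cut $\partial M^*$ at finitely many points, none of them a vertex, into closed arcs that each lie in the image of a standard chart. Each chart carries an admissible action. At each cut point, interpolate between the two neighboring actions in a small box by Lemma~\ref{L:edge}. Now $\partial M^*$ is divided into closed arcs, each with an admissible action over a neighborhood of it, and consecutive actions agree over a neighborhood of the common endpoint. They define an admissible action over a thin collar of $\partial M^*$.

This action is defined on $\{|x|>R\}\times\T^n$ for some $R$. By Lemma~\ref{L:marked} it has there the form
\[
g\cdot(x,y)=\bigl(x,\,f_x(gf_x^{-1}(y))\bigr),\qquad f_x\in\G_n .
\]
Since $\G_n$ is contractible, the family $(f_x)_{|x|\geqslant R+1}$ extends smoothly over $\R^2$. The same formula then extends the action to $M$. It is free and transitive on each regular leaf, and transitive on each singular leaf by Lemma~\ref{L:limit}.
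\end{proof}

\section{Non-homogeneous \texorpdfstring{$A$}{A}-foliations}\label{S:negative}

\subsection{Twisting a torus action}

We start from a construction of Davis and Januszkiewicz \cite{DJ}, written in equations as in \cite{BM}. Let $P\subset\R^2$ be a convex polygon. Color its edges with $1,\dots,n$, using every color and giving adjacent edges different colors. For each edge choose an affine function that vanishes on it and is positive inside $P$. Let $\rho_j$ be the product of these functions over the edges of color $j$, and set
\[
Z=\{(x,z)\in P\times\C^n : |z_j|^2=\rho_j(x)\text{ for all }j\},\qquad\pi(x,z)=x .
\]
The torus $\T^n=S_1\times\dots\times S_n$ acts by rotating the coordinates $z_j$, with orbit space $P$. Near a point of $P$ lying on $k$ edges, the $k$ functions $\rho_j$ that vanish there belong to a coordinate system of $\R^2$, in which $P$ is given by $\rho_j\geqslant0$. The corresponding $z_j$, the arguments of the other $z_j$, and the remaining $2-k$ coordinates form a standard chart. In particular $Z$ is a closed $(n+2)$-manifold. In each such chart the parametrization \eqref{E:polar} is $y\mapsto\bigl(x,(\sqrt{\rho_j(x)}\,y_j)_j\bigr)$.

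Write $P=U_-\cup U_+$ with $U_\pm$ open in $P$, and put $V=U_-\cap U_+$. Let $S$ be the product of the circles $S_j$ such that an edge of color $j$ meets $V$, and let $H$ be the product of the others. Then $\pi^{-1}(V)=N\times H$, where $N$ is the submanifold on which the coordinates rotated by $H$ are real and positive. The leaves here are the products of the $S$-orbits in $N$ with $H$.

Let $(\gamma_x)_{x\in V}$ be a smooth family of diffeomorphisms of $H$ that fix $1$ and act trivially on homology. We also write $\gamma_x$ for $\id_S\times\gamma_x\in\G_n$. Define the closed manifold $Z_\gamma$ by gluing $\pi^{-1}(U_-)$ to $\pi^{-1}(U_+)$ along
\[
N\times H\to N\times H,\qquad(p,h)\mapsto\bigl(p,\gamma_{\pi(p)}(h)\bigr).
\]
The fibers of $Z_\gamma\to P$ form a smooth singular foliation $\fol_\gamma$ of codimension two by standard tori.

\begin{prop}\label{P:twist}
The manifold $Z_\gamma$ is simply connected, and $\fol_\gamma$ is an $A$-foliation for some metric. If $\fol_\gamma$ is homogeneous, then:
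\begin{enumerate}[(i)]
\item it is given by a $\T^n$-action that has the same isotropy group as $Z$ over each point of $P$;
\item there are continuous maps $f^\pm\colon U_\pm\to\G_n$, sending points on edges of color $j$ into $\G_n^{S_j}$, such that $\gamma_x=f^+_x\circ(f^-_x)^{-1}$ for $x\in V$.
\end{enumerate}
\end{prop}

\begin{proof}
The regular part is a torus bundle over the interior of $P$. Since $\gamma_x$ acts trivially on homology, the coordinate circles of the two pieces give the same basis of its fundamental group $\Z^n$. We use this basis as the marking. The complement of the regular part has codimension two, so these circles generate $\pi_1(Z_\gamma)$. The $j$-th one bounds a disk at an edge of color $j$. Hence $Z_\gamma$ is simply connected.

A $\T^n$-invariant metric on $Z$ gives metrics on the two pieces. On the overlap, both make $N\times H\to N$ a Riemannian submersion onto the same $S$-invariant metric. This condition says that pulling back covectors is isometric, so it is preserved by convex combinations of the \emph{dual} metrics. Patch the dual metrics with a partition of unity. Over $V$, the foliation is then the preimage of the orbit foliation of an isometric action under a Riemannian submersion. Near every other point, it is the orbit foliation of an isometric action. In both cases a geodesic orthogonal to one leaf stays orthogonal to the leaves it meets. This property is local, so $\fol_\gamma$ is a singular Riemannian foliation.

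If $\fol_\gamma$ is homogeneous, it is given by a $\T^n$-action that is free on some regular leaf. After composition with an automorphism of $\T^n$ the action is admissible, since the regular part is connected. Apply Lemma~\ref{L:limit} in each of the two pieces. This gives (i) and the maps $f^\pm$. As $\gamma_x(1)=1$, the maps $f_x^+$ and $f_x^-$ describe the orbit map of the same point in the two parametrizations. Hence $f_x^+=\gamma_x\circ f_x^-$.
\end{proof}

In the next two subsections we use the following special case, which we call a \emph{loop twist}. The polygon $P$ has $n$ edges, one of each color. The set $U_-$ is a small disk about an interior point $0$, and $U_+=P\setminus\{0\}$, so that $H=\T^n$. Finally, $\gamma_x=\gamma(x/|x|)$ for a smooth loop $\gamma\colon\Sp^1\to\G_n$.

We write $\Diff_c$ for compactly supported diffeomorphisms; loops and homotopies in $\Diff_c$ are understood to have support in one compact set. An open cube in $\T^n\setminus\{1\}$ gives an inclusion $\Diff_c(\R^n)\subset\G_n$.

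\subsection{Dimension seven}

We need two further results.

\begin{thm}[Smale, Cerf \cite{Cerf}; see {\cite[Section 1]{CS}}]\label{T:Cerf}
For $n\geqslant5$, every homotopy $(n+2)$-sphere is obtained by gluing two disks along a diffeomorphism of $\Sp^{n+1}$ that is supported in a chart $(0,1)\times\R^n$ and has there the form $(s,y)\mapsto(s,\gamma_s(y))$, for a loop $\gamma$ in $\Diff_c(\R^n)$.
\end{thm}

\begin{thm}[{\cite[Theorem 1.6]{Oh}}; see also {\cite[Corollary 6.3]{Davis}}]\label{T:Oh}
Two closed simply-connected $(n+2)$-manifolds with effective $\T^n$-actions are equivariantly diffeomorphic if their orbit polygons carry the same cyclic sequence of isotropy groups.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{B} for $n=5$]
Let $E$ be the eight-dimensional $E_8$-plumbing. It is parallelizable, has signature $8$, and is bounded by a homotopy sphere $\Sigma$. Choose $\gamma$ for $\Sigma$ as in Theorem~\ref{T:Cerf}, and form the loop twist $Z_\gamma$. It is obtained by cutting $Z$ along a hypersurface $\Sp^1\times\T^5$ and regluing by the diffeomorphism that defines $\Sigma$, supported in a $6$-disk. Thus $Z_\gamma\cong Z\#\Sigma$ for a suitable orientation. If $\fol_\gamma$ is homogeneous, Proposition~\ref{P:twist}(i) and Theorem~\ref{T:Oh} give $Z\#\Sigma\cong Z$.

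We exclude this by Milnor's signature argument \cite{Milnor}. The manifold $Z$ bounds
\[
W=\{(x,z)\in P\times\C^5 : |z_1|^2\leqslant\rho_1(x),\ |z_j|^2=\rho_j(x)\text{ for }j\geqslant2\}.
\]
This compact manifold is cut out of $\R^2\times\C^5$ by regular equations and one inequality, so it is stably parallelizable. Conjugation of $z_1$ reverses its orientation, so its signature is zero. Use the diffeomorphism $Z\#\Sigma\cong Z$ to glue the boundary connected sum $W\natural E$ to a second copy of $W$. The result is a closed oriented $8$-manifold $X$ of signature $\pm8$. The class $p_1(X)$ vanishes on each of the two pieces, so $p_1(X)^2=0$. The signature theorem gives
\[
\pm360=45\,\mathrm{sign}(X)=\langle7p_2-p_1^2,[X]\rangle=7\langle p_2,[X]\rangle .
\]
But $7$ does not divide $360$.
\end{proof}

\begin{remark}\label{R:gap}
Here $Z$ and $Z_\gamma$ have standard leaves, isometric leaf spaces, equal weights, and the common cross-section $x\mapsto\bigl(x,(\sqrt{\rho_j(x)})_j\bigr)$. They are foliated homeomorphic, because the Alexander trick contracts $\gamma$ through homeomorphisms. The last lemma of \cite[Section 5]{Corro} is used there to turn such data into a foliated diffeomorphism, yet $Z$ and $Z_\gamma$ are not diffeomorphic. Identifying the leaves one at a time does not identify them smoothly as a family.
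\end{remark}

\subsection{Dimension six}

There is no exotic $6$-sphere. Instead we use Watanabe's theorem that $\pi_1\Diff_c(\R^4)\neq0$ \cite[Theorem 1.1 with $k=2$]{Watanabe}. We must check that his loops remain essential on the torus. Results of this kind for $\Diff(N\times\Sp^1)$ are classical in high dimensions \cite{BLR}. The following argument works in all dimensions.

\begin{lem}\label{L:inject}
The map $\pi_1\Diff_c(\R^n)\to\pi_1\Diff(\T^n)$ is injective.
\end{lem}

\begin{proof}
We close up one coordinate at a time. It suffices to show that, for $N=\T^j\times\R^{n-1-j}$, the map
\[
\pi_1\Diff_c(N\times(0,1))\to\pi_1\Diff_c(N\times\R/\Z)
\]
is injective. Let $(\gamma_s)_{s\in\partial\D^2}$ be a loop with $\gamma_{s_0}=\id$ that extends to a smooth family $(h_s)_{s\in\D^2}$ on $N\times\R/\Z$. Lift this family to $N\times\R$, with $\tilde h_{s_0}=\id$. The lifts commute with the unit translation $\tau$, and $\tilde h_s=\prod_{i\in\Z}\tau^i\gamma_s\tau^{-i}$ for $s\in\partial\D^2$.

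Following the segment from $s_0$ to $s$ exhibits $\tilde h_s$ as the time-one map of a time-dependent vector field. These fields are $\tau$-invariant with support compact modulo $\tau$, hence uniformly bounded. Multiply them by a function of $t\in\R$ that is $0$ for $t\leqslant0$ and $1$ for $t\geqslant1$, and integrate. We get a family $(k_s)_{s\in\D^2}$ with $k_{s_0}=\id$, equal to the identity for $t\leqslant0$ and to $\tilde h_s$ for large $t$. The commutators $c_s=k_s\tau k_s^{-1}\tau^{-1}$ therefore form a disk in $\Diff_c(N\times\R)$.

For $s\in\partial\D^2$ put $p_s=\prod_{i\geqslant0}\tau^i\gamma_s\tau^{-i}$. Then $d_s=k_sp_s^{-1}$ is a loop in $\Diff_c(N\times\R)$. Since $p_s\tau p_s^{-1}\tau^{-1}=\gamma_s$, we have
\[
c_s=d_s\,\gamma_s\,(\tau d_s\tau^{-1})^{-1}.
\]
As $\tau$ is joined to the identity through translations, this gives $0=[d]+[\gamma]-[d]$ in $\pi_1\Diff_c(N\times\R)$. Finally, conjugate a contraction of $\gamma$ by a diffeomorphism $N\times\R\to N\times(0,1)$ that is the identity on the support of $\gamma$.
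\end{proof}

\begin{proof}[Proof of Theorem~\ref{B} for $n=4$]
By Watanabe's theorem and Lemma~\ref{L:inject}, there is a non-contractible loop $\gamma$ in $\G_4$. Suppose that its loop twist is homogeneous, and take $f^\pm$ from Proposition~\ref{P:twist}(ii). On a small circle about $0$, the loop $f^-$ is contractible, and the loop $f^+$ is homotopic to $f^+|_{\partial P}$.

At a vertex between the colors $i$ and $j$, join the value of $f^+$ to the identity inside $\G_4^{S_i\times S_j}\simeq\G_2$. These paths break $f^+|_{\partial P}$ into four loops, the $j$-th of which lies in $\G_4^{S_j}\simeq\G_3$. All four are contractible by Theorem~\ref{T:contractible}. Hence so is $\gamma=f^+(f^-)^{-1}$, a contradiction.
\end{proof}

\begin{remark}
For a triangle the same argument uses only $\G_1$ and $\G_2$. It shows that Theorem~\ref{A} for $n=3$ implies $\pi_1\G_3=0$. So the use of this fact in our proof of Theorem~\ref{A} is not an artifact of the method.
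\end{remark}

\subsection{Dimensions eight and higher}

Here we cut $P$ along a segment and reglue by a single diffeomorphism.

\begin{lem}\label{L:fake}
There is $\phi\in\G_5$ whose mapping torus $X$ is not standard, together with a class $\xi\in H^1(X)$ with the following two properties. It takes the value $1$ on the first coordinate circle of the fiber $\T^5$, and the double cover of $X$ defined by $\xi$ modulo $2$ is standard.
\end{lem}

\begin{proof}
Let $t_1,\dots,t_6$ be the coordinate basis of $H^1(\T^6)$, and let $X\to\T^6$ correspond under (T3) to $t_1t_2t_3$ modulo $2$. A PL $6$-manifold has a smoothing, unique up to diffeomorphism \cite{HM}. The manifold $X$ is not standard, since its class is non-zero and every self homotopy equivalence of $\T^6$ is homotopic to an automorphism. The class $t_1t_2t_3$ vanishes modulo $2$ on the double covers defined by $t_1$ and by $t_2$. So both of these covers of $X$ are standard.

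By (T2), $t_1$ is represented by a fiber bundle $X\to\Sp^1$, with fiber $F$, say. Then $F\times\R$ is an infinite cyclic cover of the first double cover, so $F\times\R\cong\T^5\times\R$. By (T1), $F$ is standard. Identify $F$ with $\T^5$ so that the primitive class $t_2|_F$ is the first coordinate class. The monodromy acts trivially on $H_1(F)$, because $\pi_1(X)$ is abelian. It is therefore isotopic to some $\phi\in\G_5$. Take $\xi=t_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B} for $n\geqslant6$]
Color the edges of an $(n+2)$-gon $P$, in cyclic order, by
\[
1,\ 2,\ 1,\ 2,\ 3,\ 4,\ \dots,\ n .
\]
Let $V$ be a thin strip around the segment joining the midpoints of the two edges of color $1$. Let $U_\pm$ be the unions of $V$ with the two sides of this segment. Then $H=S_2\times\dots\times S_n$. Let $\gamma$ be the constant family that acts by $\phi$ on $S_2\times\dots\times S_6$ and by the identity on the other circles. The mapping torus of $\gamma\in\G_n$ is $Y=X\times\T^{n-5}$, which is not standard by (T1).

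Suppose that $\fol_\gamma$ is homogeneous, and take $f^\pm$ from Proposition~\ref{P:twist}(ii). Each of $U_\pm$ is path-connected and contains an edge of color $2$. So for $x\in V$ both $f^+_x$ and $f^-_x$ are isotopic to elements of the subgroup $\G_n^{S_2}$. The same then holds for $\gamma$. By \eqref{E:GS}, $\gamma$ is isotopic to $\psi\times\id_{S_2}$ for some $\psi\in\G_{n-1}$.

Consequently $Y$ splits off a circle factor in the class $v=[S_2]$. Pull $\xi$ back to $Y$; then $\xi(v)=1$. Lemma~\ref{L:cover} gives a covering $Y\to Y$ inducing $u\mapsto u+\xi(u)v$ on $H_1(Y)=\pi_1(Y)$. The image of this map is the kernel of $\xi$ modulo $2$. Thus $Y$ is diffeomorphic to the corresponding double cover, which is standard by Lemma~\ref{L:fake}. This is a contradiction.
\end{proof}

\section{Smooth structure of the leaves}\label{S:leaves}

\begin{proof}[Proof of Theorem~\ref{C}]
We may assume $n\geqslant2$. Let $L_0$ be a regular leaf. Lemma~\ref{L:chart} at a vertex gives $L_0\cong L\times\T^2$, with $L$ a homotopy torus. If $n\leqslant4$, then $\dim L\leqslant2$ and $L_0$ is standard.

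Let $n\geqslant5$, and identify $\pi_1(L_0)=\pi_1(M_\reg)=\Z^n$ using $M_\reg\cong\R^2\times L_0$. By Lemma~\ref{L:chart}, each edge gives a splitting $L_0\cong L_i\times\Sp^1$. The class $v_i$ of the circle factor is a meridian of the codimension two stratum over that edge. These classes generate $\Z^n$, as in \cite[Section 4]{GR}. Indeed, a loop in $M_\reg$ bounds a disk in $M$. In general position this disk misses the vertex leaves and crosses the edge strata transversally in finitely many points.

Fix a prime $p$, and number the classes so that $v_1,\dots,v_n$ form a basis modulo $p$. Choose $\xi_i\in H^1(L_0)$ with $\xi_i(v_j)\equiv-\delta_{ij}\pmod p$ for $i,j\leqslant n$. By adding $p$ times a suitable class we can arrange that $\xi_i(v_i)\neq-1$. Lemma~\ref{L:cover} gives a self-covering of $L_0$ which, modulo $p$, kills $v_i$ and fixes the other basis vectors. The composite of these $n$ coverings maps $\Z^n$ into $p\Z^n$.

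Composing such coverings, we obtain for every $m\geqslant1$ a self-covering of $L_0$ that maps $\Z^n$ into $m\Z^n$. Hence $L_0$ covers each of its own finite covers. By (T4) one of these is standard, and a finite cover of a standard torus is standard. So $L_0$ is standard.

A singular leaf $L$ satisfies $L\times\T^k\cong L_0$, so it is standard by (T1) if $\dim L\geqslant5$. Homotopy tori of dimension at most three are standard as well; in dimension three this follows from \cite{Waldhausen} and the Poincar\'e conjecture, proved by Perelman.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BHS} H.~Bass, A.~Heller and R.~G. Swan, \emph{The Whitehead group of a polynomial extension}, Publ. Math. IH\'ES 22 (1964), 61--79.

\bibitem{BM} F.~Bosio and L.~Meersseman, \emph{Real quadrics in $\C^n$, complex manifolds and convex polytopes}, Acta Math. 197 (2006), 53--127.

\bibitem{BLR} D.~Burghelea, R.~Lashof and M.~Rothenberg, \emph{Groups of automorphisms of manifolds}, Lecture Notes in Math. 473, Springer, 1975.

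\bibitem{Cerf} J.~Cerf, \emph{La stratification naturelle des espaces de fonctions diff\'erentiables r\'eelles et le th\'eor\`eme de la pseudo-isotopie}, Publ. Math. IH\'ES 39 (1970), 5--173.

\bibitem{CR} P.~E. Conner and F.~Raymond, \emph{Actions of compact Lie groups on aspherical manifolds}, in Topology of Manifolds, Markham, Chicago, 1970, 227--264.

\bibitem{Corro} D.~Corro, \emph{A-foliations of codimension two on compact simply-connected manifolds}, arXiv:1903.07191.

\bibitem{CM} D.~Corro and G.~May-Custodio, \emph{Coxeter polar foliations}, arXiv:2612.33331.

\bibitem{CS} D.~Crowley and T.~Schick, \emph{The Gromoll filtration, KO-characteristic classes and metrics of positive scalar curvature}, Geom. Topol. 17 (2013), 1773--1789.

\bibitem{Davis} M.~W. Davis, \emph{When are two Coxeter orbifolds diffeomorphic?}, Michigan Math. J. 63 (2014), 401--421.

\bibitem{DJ} M.~W. Davis and T.~Januszkiewicz, \emph{Convex polytopes, Coxeter orbifolds and torus actions}, Duke Math. J. 62 (1991), 417--451.

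\bibitem{EE} C.~J. Earle and J.~Eells, \emph{A fibre bundle description of Teichm\"uller theory}, J. Differential Geom. 3 (1969), 19--43.

\bibitem{Farrell} F.~T. Farrell, \emph{The obstruction to fibering a manifold over a circle}, Indiana Univ. Math. J. 21 (1971), 315--346.

\bibitem{FG} F.~T. Farrell and A.~Gogolev, \emph{On bundles that admit fiberwise hyperbolic dynamics}, Math. Ann. 364 (2016), 401--438.

\bibitem{FW} F.~T. Farrell and X.~Wu, \emph{Riemannian foliation with exotic tori as leaves}, Bull. Lond. Math. Soc. 51 (2019), 745--750.

\bibitem{FKS} D.~Fisher, B.~Kalinin and R.~Spatzier, \emph{Global rigidity of higher rank Anosov actions on tori and nilmanifolds}, with an appendix by J.~F. Davis, J. Amer. Math. Soc. 26 (2013), 167--198.

\bibitem{GR} F.~Galaz-Garc\'ia and M.~Radeschi, \emph{Singular Riemannian foliations and applications to positive and non-negative curvature}, J. Topol. 8 (2015), 603--620.

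\bibitem{GeR} J.~Ge and M.~Radeschi, \emph{Differentiable classification of 4-manifolds with singular Riemannian foliations}, Math. Ann. 363 (2015), 525--548.

\bibitem{Hat76} A.~Hatcher, \emph{Homeomorphisms of sufficiently large $P^2$-irreducible $3$-manifolds}, Topology 15 (1976), 343--347.

\bibitem{Hat83} A.~Hatcher, \emph{A proof of the Smale conjecture, $\Diff(S^3)\simeq O(4)$}, Ann. of Math. 117 (1983), 553--607.

\bibitem{HM} M.~W. Hirsch and B.~Mazur, \emph{Smoothings of piecewise linear manifolds}, Ann. of Math. Studies 80, Princeton Univ. Press, 1974.

\bibitem{HS} W.-C. Hsiang and J.~L. Shaneson, \emph{Fake tori, the annulus conjecture, and the conjectures of Kirby}, Proc. Nat. Acad. Sci. U.S.A. 62 (1969), 687--691.

\bibitem{MR} R.~A.~E. Mendes and M.~Radeschi, \emph{A slice theorem for singular Riemannian foliations, with applications}, Trans. Amer. Math. Soc. 371 (2019), 4931--4949.

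\bibitem{Milnor} J.~Milnor, \emph{On manifolds homeomorphic to the $7$-sphere}, Ann. of Math. 64 (1956), 399--405.

\bibitem{Oh} H.~S. Oh, \emph{Toral actions on $5$-manifolds}, Trans. Amer. Math. Soc. 278 (1983), 233--252.

\bibitem{Waldhausen} F.~Waldhausen, \emph{On irreducible $3$-manifolds which are sufficiently large}, Ann. of Math. 87 (1968), 56--88.

\bibitem{Wall} C.~T.~C. Wall, \emph{On homotopy tori and the annulus theorem}, Bull. London Math. Soc. 1 (1969), 95--97.

\bibitem{Watanabe} T.~Watanabe, \emph{Some exotic nontrivial elements of the rational homotopy groups of $\Diff(S^4)$}, arXiv:1812.02448.

\end{thebibliography}

\end{document}
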